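\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{A contractible nodal line with four holes\\ and a triple second eigenvalue with one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Holes in a planar domain allow the second Dirichlet eigenfunction to
  have a closed nodal line, and the second eigenvalue to be triple. A
  closed nodal line that surrounds no hole was known to occur with six
  holes, and a triple eigenvalue with three. We lower the first number
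  to four, with no use of a computer, and the second to one, which is
  optimal.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a bounded domain $\Omega\subset\mathbb{R}^2$ and write
$\lambda_1<\lambda_2\le\lambda_3\le\ldots$ for the eigenvalues of
\begin{align*}
  -\Delta u &= \lambda u \text{ in } \Omega,\\
  u &= 0 \text{ on } \partial\Omega.
\end{align*}
A \emph{hole} is a bounded component of $\mathbb{R}^2\setminus\Omega$.
The nodal line $Z(u)=\{x\in\Omega:u(x)=0\}$ of a second eigenfunction
is \emph{closed} if it is compact. It is then a Jordan curve, and we
call it \emph{contractible} if it surrounds no hole. Equivalently, one
of the two nodal domains stays away from $\partial\Omega$.

Payne \cite{Payne} conjectured that the nodal line is never closed.
This is true for convex domains, by Melas \cite{Melas} and
Alessandrini \cite{Alessandrini}. Hoffmann-Ostenhof, Hoffmann-Ostenhof
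and Nadirashvili \cite{HHN} disproved it with a disk joined to an
annulus through a large number of small windows, and asked how few
holes would suffice. For higher dimensions see
\cite{Fournais,Kennedy,Sun}. Dahne, G\'omez-Serrano and Hou \cite{DGH}
gave a computer-assisted counterexample with six holes. Freitas and
Leylekian \cite{FL} then found one with a single hole, and a recent
preprint of Chen, Long and Zhang \cite{CLZ} proves the conjecture for
simply connected domains.

The last two papers answer the question of \cite{HHN} as it was
posed. However, the nodal line in \cite{FL} runs along a thin handle
and around the hole, so both nodal domains reach the boundary. The
nodal lines in \cite{HHN,DGH} are contractible, and for this stronger
property we know of no example with fewer than the six holes of
\cite{DGH}.

The geometry of \cite{HHN} has a second consequence. The multiplicity
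of $\lambda_2$ on a smooth planar domain is at most three
\cite{Nadirashvili}, and examples attaining this bound were proposed
in \cite{HHN2}. Helffer, Hoffmann-Ostenhof, Jauberteau and L\'ena
\cite{HHJL} revisited them and obtained a triple eigenvalue on a disk
with three slits, the smallest number of holes that we have found in
the literature. Without holes the multiplicity is at most two
\cite[Theorem 1.1]{CLZ}. This leaves the following problem.

\begin{question}\label{question}
  How many holes are needed for a second eigenfunction to have a
  contractible nodal line? How many are needed for the second
  eigenvalue to be triple?
\end{question}

Our first result improves the theorem of \cite{DGH} from six holes to
four while keeping the nodal line contractible.

\begin{theorem}\label{thm:four}
  For every $h\ge4$ there is a smooth bounded planar domain with
  exactly $h$ holes such that $\lambda_2$ is simple and the nodal line
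  of its eigenfunction is closed and contractible.
\end{theorem}

Our second result strengthens that of \cite{FL}: one hole suffices for
a closed nodal line and a triple eigenvalue at the same time.

\begin{theorem}\label{thm:triple}
  For every $h\ge1$ there is a smooth bounded planar domain with
  exactly $h$ holes such that $\lambda_2=\lambda_3=\lambda_4$ and some
  second eigenfunction has a closed nodal line.
\end{theorem}

Together with the upper bounds of \cite{Nadirashvili,CLZ}, this
settles the second half of Question \ref{question}. The largest
multiplicity of $\lambda_2$ among smooth domains with $h$ holes is $2$
for $h=0$ and $3$ for all $h\ge1$.

\begin{remark}
  We do not settle the first half. By Theorem \ref{thm:four} and
  \cite{CLZ}, the cases of one, two and three holes are the only ones
  left, and we suspect that four is the minimum. We prove a restricted
  statement in this direction (Theorem \ref{thm:sharp}): our
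  construction uses five windows, and it fails with four or fewer,
  whatever their positions and relative sizes.
\end{remark}

Both proofs start from two disjoint rooms and open small passages
between them, as in Figure \ref{fig:domains}. For Theorem
\ref{thm:four} one room is a disk, and the second eigenfunction is
close to the ground state of the other room. In the disk it is very
small, and after normalization it converges to a positive combination
of Poisson kernels of the Helmholtz equation, one for each window. We
show that five equal weights at the vertices of a regular pentagon
give a function that is negative at the center and positive on a
circle around it. The outer room is simply connected, so the five
windows create only four holes. For Theorem \ref{thm:triple} we join a
square to a rectangle whose first eigenvalue equals the double second
eigenvalue of the square. The passages may split the resulting triple
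eigenvalue, and we adjust three parameters to restore it.

\subsection{Small windows and topological arguments}

We do not need the rate at which eigenvalues or eigenfunctions
converge as the passages close. The weights of the windows are
equalized by the Knaster--Kuratowski--Mazurkiewicz lemma. The triple
eigenvalue comes from the Poincar\'e--Miranda theorem, and the one
delicate sign in its hypotheses is supplied by Courant's theorem.

Several ideas come from earlier work. The disk coupled to an outer
room through small windows is that of \cite{HHN}. Sliding a thin
handle along a rectangle is the idea of \cite{FL}; here a resonant
room is inserted in the handle. Recovering a multiple eigenvalue from
a limit problem by a topological argument goes back to Colin de
Verdi\`ere \cite{CdV}, and \cite[Section 5]{CLZ} does this with
attached rooms in the course of a proof by contradiction. Section
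\ref{sec:sharp} combines Clark measures \cite{Clark} with an
interpolation bound in the style of Cohn and Kumar \cite{CK}.

Section \ref{sec:tools} collects standard facts on nodal lines and
varying domains. Section \ref{sec:profile} studies the limit problem
in the disk, and Section \ref{sec:windows} proves Theorem
\ref{thm:four}. Theorem \ref{thm:triple} is proved in Section
\ref{sec:triple}, which depends only on Section \ref{sec:tools}.
Section \ref{sec:sharp} treats four windows.

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=1.15]
    \draw[thick] (0,0) circle (1.82);
    \draw[thick] (-1.82,0) -- (-1,0);
    \foreach \a/\b in {7/65,79/137,151/209,223/281,295/353}
      \draw[thick] (\a:1) arc (\a:\b:1);
    \draw[dashed] (0,0) circle (0.65);
    \node at (0,0) {$B$};
    \node at (1.42,0) {$R$};
  \end{tikzpicture}
  \hspace{2cm}
  \begin{tikzpicture}[scale=1.65]
    \draw[gray!45,line width=3pt] (0.5,0.5) arc (-90:90:0.875);
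    \draw[gray!45,line width=3pt] (-0.5,2.25) arc (90:270:0.875);
    \fill[gray!45,rounded corners=2pt] (-0.5,0) rectangle (0.5,1);
    \fill[gray!45,rounded corners=2pt] (-0.5,2) rectangle (0.5,2.5);
    \node at (0,0.5) {$A$};
    \node at (0,2.25) {$R$};
  \end{tikzpicture}
  \caption{Left: the domain of Theorem \ref{thm:four} before
    smoothing, with a sketch of the nodal line. Right: the domain of
    Theorem \ref{thm:triple} for $h=1$.}
  \label{fig:domains}
\end{figure}

\section{Trapping nodal lines and passing to the limit}
\label{sec:tools}

Let $u$ be a second eigenfunction on a bounded domain $\Omega$. By
Courant's theorem the sets $\{u>0\}$ and $\{u<0\}$ are nonempty and
connected. By the strong maximum principle and analyticity, each point
of $Z(u)$ lies in the closure of both.

\begin{lemma}\label{lemma:trap}
  If $u>0$ on a Jordan curve $\gamma\subset\Omega$, then $\{u<0\}$ and
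  $Z(u)$ lie in one and the same component of
  $\mathbb{R}^2\setminus\gamma$. If $Z(u)$ is compact, it is a smooth
  Jordan curve.
\end{lemma}
\begin{proof}
  The first claim follows from the two facts above. Around a point
  where $u$ and $\nabla u$ vanish there are at least four sectors of
  alternating signs. Joining two positive ones within $\{u>0\}$ would
  give a Jordan curve that disconnects $\{u<0\}$. So $Z(u)$ is a
  smooth one-dimensional manifold. If it is compact, it is a union of
  disjoint Jordan curves, and two of them would produce three nodal
  domains.
\end{proof}

Let $\Omega_n$ and $\Omega$ be open subsets of a fixed ball, possibly
disconnected, and extend all functions by zero. We write
$\Omega_n\to\Omega$ for Mosco convergence: every element of
$H^1_0(\Omega)$ is a strong $H^1$ limit of functions
$w_n\in H^1_0(\Omega_n)$, and every weak limit point of a bounded
sequence $w_n\in H^1_0(\Omega_n)$ is in $H^1_0(\Omega)$. In this case
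the inverses of the Dirichlet Laplacians converge in operator norm on
$L^2(\mathbb{R}^2)$, see \cite{Daners}. Hence
$\lambda_k(\Omega_n)\to\lambda_k(\Omega)$ for all $k$, and the
spectral projections of a bounded interval converge in norm if its
endpoints are not eigenvalues of $\Omega$. By elliptic estimates,
eigenfunctions with bounded eigenvalues that converge in $L^2$ also
converge locally in $C^1$ wherever the domains eventually coincide, up
to any smooth piece of boundary.

\begin{lemma}\label{lemma:mosco}
  We have $\Omega_n\to\Omega$ in each of the following cases.
  \begin{enumerate}
  \item[(a)] $\Omega_n\subset\Omega$, and every compact subset of
    $\Omega$ lies in $\Omega_n$ for large $n$.
  \item[(b)] There is a compact set $F$ of measure zero, with
    $F\cap\overline\Omega$ finite, such that outside any given
    neighborhood of $F$ the sets $\Omega_n$ and $\Omega$ coincide for
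    large $n$.
  \end{enumerate}
  Moreover, if $\Omega_n\to\Omega$ and $T_n,T$ are diffeomorphisms of
  the plane with $T_n^{\pm1}\to T^{\pm1}$ in $C^1_{\mathrm{loc}}$, then
  $T_n\Omega_n\to T\Omega$.
\end{lemma}
\begin{proof}
  Only (b) is not immediate. Points have zero capacity, so there are
  smooth functions $0\le\chi_k\le1$ vanishing near
  $F\cap\overline\Omega$, with $\chi_k\to1$ a.e.\ and
  $\|\nabla\chi_k\|_2\to0$. Then $\chi_kw\to w$ in $H^1$ for every
  bounded $w\in H^1$. In particular $C_c^\infty(\Omega\setminus F)$ is
  dense in $H^1_0(\Omega)$, which gives the first condition. Let $w$
  be a weak limit of $w_n\in H^1_0(\Omega_n)$. By truncation we may
  assume that $w$ is bounded. It vanishes a.e.\ outside $\Omega$, and
  $\eta w\in H^1_0(\Omega)$ for every smooth $\eta$ vanishing near
  $F$. Taking $\eta=1$ on
  $\overline\Omega\cap\operatorname{supp}\chi_k$ shows that
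  $\chi_kw\in H^1_0(\Omega)$, and so $w\in H^1_0(\Omega)$.
\end{proof}

\section{Finding a limit profile}
\label{sec:profile}

Let $B$ be the unit disk and $j_n$ the first positive zero of the
Bessel function $J_n$. Then $\lambda_1(B)=j_0^2$ and
$\lambda_2(B)=j_1^2$, where $j_0=2.404\ldots$ and $j_1=3.831\ldots$.
In particular $14<j_1^2<15$. For $n\ge0$ put
\begin{equation*}
  \rho_n=\rho_n(s)=\frac{sJ_{n+1}(s)}{J_n(s)}=n-\frac{sJ_n'(s)}{J_n(s)}.
\end{equation*}
Bessel's equation and the three-term recurrence give
\begin{equation}\label{eq:riccati}
  s\rho_n'=s^2-2n\rho_n+\rho_n^2,\qquad
  s^2=\rho_n\,(2n+2-\rho_{n+1}).
\end{equation}

Call $(a_n)_{n\ge1}$ a \emph{moment sequence} if
$a_n=\int t^n\,dm(t)<\infty$ for a positive measure $m$ on $(0,1]$.
Products of moment sequences are moment sequences, and so are
convergent sums with nonnegative coefficients. The next lemma rests on
the classical recursion for Rayleigh sums \cite{Kishore}.

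\begin{lemma}\label{lemma:moments}
  Let $0<s<j_1$ and $0<r<1$. There are positive measures $m$ on
  $(0,1)$ and $\tilde m$ on $(0,r]$ such that
  \begin{equation*}
    \rho_n(s)=\int t^n\,dm(t),\qquad
    \frac{J_n(sr)}{J_n(s)}=\int t^n\,d\tilde m(t)\qquad(n\ge1).
  \end{equation*}
\end{lemma}
\begin{proof}
  The zeros of $J_n$ are real and $j_n\ge j_1$ for $n\ge1$. Hence
  $\rho_n(s)=\sum_{k\ge1}c_k(n)s^{2k}$ for $|s|<j_1$, and
  \eqref{eq:riccati} yields
  \begin{equation}\label{eq:rayleigh}
    c_1(n)=\frac1{2(n+1)},\qquad
    c_k(n)=\frac1{2(n+k)}\sum_{i=1}^{k-1}c_i(n)c_{k-i}(n)\quad(k\ge2).
  \end{equation}
  Since $1/(n+k)=\int_0^1t^nt^{k-1}dt$, induction gives
  $c_k(n)=\int t^n\,dm_k$ with $m_k$ a positive measure on $(0,1)$.
  Take $m=\sum_k s^{2k}m_k$. Next, the logarithmic derivative of
  $s^{-n}J_n(s)$ is $-\rho_n/s$, so
  \begin{equation*}
    \frac{J_n(sr)}{J_n(s)}
    =r^n\exp\Big(\sum_{k\ge1}c_k(n)\frac{s^{2k}(1-r^{2k})}{2k}\Big).
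  \end{equation*}
  The exponential of a moment sequence is a moment sequence, and the
  factor $r^n$ moves its measure to $(0,r]$.
\end{proof}

From now on $j_0<s<j_1$, so that $s^2$ is not an eigenvalue of $B$.
For a measure $\mu$ on $\partial B$, which we identify with
$\mathbb{R}/2\pi\mathbb{Z}$, define
\begin{equation*}
  v_\mu(re^{i\theta})=\int P_s(r,\theta-\vartheta)\,d\mu(\vartheta),\qquad
  P_s(r,\theta)=\sum_{n\in\mathbb{Z}}\frac{J_{|n|}(sr)}{J_{|n|}(s)}e^{in\theta}.
\end{equation*}
If $d\mu=f\,d\theta/2\pi$, this is the solution of $-\Delta v=s^2v$
with boundary values $f$. The kernel $P_s$ is a multiple of the normal
derivative of the Green function. It is therefore smooth on
$\overline B\setminus\{1\}$, jointly with $s$, and vanishes on
$\partial B\setminus\{1\}$. Its inward derivative
$K(\theta)=-\partial_rP_s(1,\theta)$ agrees for $\theta\ne0$ with the
distribution $\sum_n(\rho_{|n|}-|n|)e^{in\theta}$. By Lemma
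\ref{lemma:moments},
\begin{equation}\label{eq:kernel}
  K(\theta)=\frac1{1-\cos\theta}+\rho_0+\int\big(p_t(\theta)-1\big)\,dm(t),
  \qquad
  p_t(\theta)=\sum_{n\in\mathbb{Z}} t^{|n|}e^{in\theta}
  =\frac{1-t^2}{1-2t\cos\theta+t^2}.
\end{equation}

Consider the $N$ angles $(2j+1)\pi/N$, $0\le j<N$. The mean of $p_t$
over them is $(1-t^N)/(1+t^N)$. Dividing by $1-t$ and letting $t\to1$
shows that the mean of $1/(1-\cos\theta)$ is $N/2$. So the mean of $K$
is
\begin{equation}\label{eq:kappa}
  \kappa_N(s)=\frac N2+\rho_0(s)-\int\frac{2t^N}{1+t^N}\,dm(t).
\end{equation}
When $\mu$ is the uniform probability measure on the $N$-th roots of
unity, $\kappa_N(s)$ is the inward derivative of $v_\mu$ at
$e^{i\pi/N}$, midway between two atoms.

\begin{lemma}\label{lemma:five}
  Let $\mu$ be the uniform probability measure on the fifth roots of
  unity. There are $s\in(j_0,j_1)$ and $r_*\in(0,1)$ such that
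  $v_\mu(0)<0$ and $v_\mu>0$ on the circle $|x|=r_*$.
\end{lemma}
\begin{proof}
  For $0<s<j_1$, Lemma \ref{lemma:moments} gives $0<\rho_6\le\rho_5$,
  so $\rho_5(12-\rho_5)\le s^2<15$ by \eqref{eq:riccati}. Thus
  $\rho_5$ never equals $3/2$. As it vanishes at $s=0$, we have
  $\rho_5<3/2$. Also $\rho_{10}\ge s^2/22$ by \eqref{eq:rayleigh}.
  Since $2x/(1+x)\le2x-x^2$ on $[0,1]$, it follows that
  \begin{equation*}
    \kappa_5(s)\ge\frac52+\rho_0-2\rho_5+\rho_{10}
    >\frac{s^2}{22}-\frac12+\rho_0(s).
  \end{equation*}
  Now $\rho_0(j_1)=0$ and $j_1^2>14$. We can therefore fix
  $s\in(j_0,j_1)$ with $\kappa_5(s)>0$. Then
  $v_\mu(r_*e^{i\pi/5})>0$ for some $r_*<1$ close to $1$. By Lemma
  \ref{lemma:moments},
  \begin{equation*}
    v_\mu(r_*e^{i\theta})=\frac{J_0(sr_*)}{J_0(s)}
    +\int\big(p_{t^5}(5\theta)-1\big)\,d\tilde m(t).
  \end{equation*}
  The integrand is smallest at $\theta=\pi/5$, so $v_\mu$ is positive
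  on the whole circle. Finally $v_\mu(0)=1/J_0(s)<0$.
\end{proof}

\section{Opening the windows}
\label{sec:windows}

By an \emph{outer room} we mean a bounded domain $R$, disjoint from
$\overline B$, together with a nonempty relatively open set
$\Sigma\subset\partial B$, such that $B\cup\Sigma\cup R$ is open and
$\lambda_1(R)=s^2$ with $j_0<s<j_1$. Let $\varphi>0$ be the normalized
ground state of $R$. The second eigenvalue of $B\cup R$ is $s^2$. It
is simple, with eigenfunction $\varphi$.

Let $W_n\subset\Sigma$ be nonempty relatively open sets that shrink to
a finite set $F\subset\Sigma$, in the sense that they eventually lie
in each neighborhood of $F$. Put $\Omega_n=B\cup W_n\cup R$. By Lemma
\ref{lemma:mosco}(b), the eigenvalue $s_n^2=\lambda_2(\Omega_n)$ is
simple for large $n$ and tends to $s^2$. Its normalized eigenfunction
$u_n$, with the sign chosen so that $\int u_n\varphi>0$, tends to
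$\varphi$. Let $f_n$ be the trace of $u_n$ on $\partial B$, which
vanishes a.e.\ outside $W_n$, and set
$M_n=\frac1{2\pi}\int|f_n|\,d\theta$.

\begin{lemma}\label{lemma:windows}
  For large $n$ we have $M_n>0$, and the negative part of $f_n$
  satisfies $\int f_n^-\,d\theta=o(M_n)$. Consequently, along a
  subsequence $f_n\,d\theta/(2\pi M_n)$ converges weakly to a
  probability measure $\mu$ on $F$, and $u_n/M_n\to v_\mu$ in $C^1$ on
  compact subsets of $\overline B\setminus F$.
\end{lemma}
\begin{proof}
  In $B$ we have
  \begin{equation}\label{eq:poisson}
    u_n(re^{i\theta})=\frac1{2\pi}\int P_{s_n}(r,\theta-\vartheta)f_n(\vartheta)\,d\vartheta.
  \end{equation}
  Since $u_n$ is analytic on the connected set $\Omega_n$, it does not
  vanish identically in $B$. Hence $M_n>0$.

  Fix $y\in F$ and a disk $D$ centered at $y$, of radius at most
  $1/10$, with $\overline D\subset B\cup\Sigma\cup R$ and
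  $\overline D\cap F=\{y\}$. On $\partial D\cap B$, formula
  \eqref{eq:poisson} gives $|u_n|\le CM_n$ for large $n$. On the arc
  $\partial D\cap R$ we have $u_n\to\varphi$ in $C^1$ up to the
  endpoints, where $\partial_r\varphi>0$ by Hopf's lemma. So $u_n>0$
  on this arc for large $n$.

  The function $g(x)=\cos(s_n(x_1-y_1))$ solves the same equation as
  $u_n$, and $\frac12\le g\le1$ in $D$. Therefore
  $w=(u_n+2CM_ng)^-$ belongs to $H^1_0(D\cap\Omega_n)$, and testing
  the equation with it gives $\int_D|\nabla w|^2=s_n^2\int_Dw^2$. As
  $\lambda_1(D)\ge100j_0^2>s_n^2$, we get $w=0$. Doing this for each
  $y\in F$ shows that $f_n\ge-2CM_n$. Thus
  $\int f_n^-\le2CM_n|W_n|=o(M_n)$. The remaining claims follow from
  weak compactness and \eqref{eq:poisson}.
\end{proof}

\subsection{Balancing five windows}

\begin{proof}[Proof of Theorem \ref{thm:four}]
  Take $s$ and $r_*$ from Lemma \ref{lemma:five}. Let
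  \begin{equation*}
    R=\{re^{i\theta}:1<r<1+\pi/s,\ |\theta|<\pi\},\qquad
    \Sigma=\partial B\setminus\{-1\}.
  \end{equation*}
  The function $r^{-1/2}\sin(s(r-1))\cos(\theta/2)$ is a positive
  Dirichlet eigenfunction of $R$ with eigenvalue $s^2$, so $R$ is an
  outer room. For $\ell=(\ell_{-2},\dots,\ell_2)\in[0,\frac12]^5$ put
  \begin{equation*}
    W^j_\ell=\{e^{i\theta}:|\theta-2\pi j/5|<\ell_j\},\qquad
    \Omega_\ell=B\cup R\cup\bigcup_{j=-2}^2W^j_\ell.
  \end{equation*}
  If all $\ell_j$ are positive, five arcs of $\partial B$ remain. The
  one containing $-1$ is joined to the exterior by the radial slit, so
  $\Omega_\ell$ has exactly four holes.

  Let $S_\varepsilon=\{\ell:\ell_j\ge0,\ \sum\ell_j=\varepsilon\}$. By
  Lemma \ref{lemma:mosco}(b) the map $\ell\mapsto\Omega_\ell$ is
  continuous for Mosco convergence, also where some $\ell_j$ vanish.
  Hence for small $\varepsilon$ the second eigenvalue is simple on all
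  of $S_\varepsilon$, and the normalized eigenfunction $u_\ell$ with
  $\int u_\ell\varphi>0$ is continuous in $\ell$. This continuity
  holds in $H^1$, because $\|\nabla u_\ell\|_2^2=\lambda_2(\Omega_\ell)$.
  So the weights
  \begin{equation*}
    a_j(\ell)=\int_{|\theta-2\pi j/5|<1/2}u_\ell(e^{i\theta})\,d\theta
  \end{equation*}
  are continuous, and $a_j(\ell)=0$ when $\ell_j=0$. Lemma
  \ref{lemma:windows} applies to every sequence of nonzero $\ell$
  tending to $0$. It shows that $\sum_ja_j>0$ on all of
  $S_\varepsilon$ when $\varepsilon$ is small.

  Consider the closed sets
  $C_j=\{\ell\in S_\varepsilon:a_j(\ell)=\max_ia_i(\ell)\}$. The
  maximum is positive, so each $\ell\in S_\varepsilon$ lies in some
  $C_j$ with $\ell_j>0$. This is the hypothesis of the
  Knaster--Kuratowski--Mazurkiewicz lemma, which yields a point
  $\ell(\varepsilon)$ common to all the $C_j$. At this point the five
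  weights are equal and positive. In particular all five windows are
  open.

  Apply Lemma \ref{lemma:windows} to $\Omega_{\ell(\varepsilon)}$
  along a sequence $\varepsilon\to0$. The limit $\mu$ is uniform on
  the fifth roots of unity. By Lemma \ref{lemma:five}, for some small
  $\varepsilon$ the second eigenfunction $u$ satisfies
  \begin{equation}\label{eq:signs}
    u(0)<0,\qquad u>0\text{ on }|x|=r_*.
  \end{equation}

  Fix this $\varepsilon$. Approximate $\Omega_{\ell(\varepsilon)}$
  from inside by smooth domains with four holes, by thickening the
  four arcs and the unbounded component of the complement. Then remove
  $h-4$ small disks in $R$. By Lemma \ref{lemma:mosco}(a) and (b), if
  these changes are small enough then $\lambda_2$ stays simple and
  \eqref{eq:signs} persists. The disk $|x|\le r_*$ is contained in the
  resulting domain, and by Lemma \ref{lemma:trap} the nodal line is a
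  Jordan curve inside this disk.
\end{proof}

\section{Constructing a triple eigenvalue}
\label{sec:triple}

In this section we prove Theorem \ref{thm:triple}. Points are written
$(x,y)$, and \emph{even}, \emph{odd} and \emph{symmetric} refer to the
reflection in the axis $x=0$. Let
\begin{equation*}
  A=(-\tfrac\pi2,\tfrac\pi2)\times(0,\pi),\qquad
  R=(-\tfrac\pi2,\tfrac\pi2)\times(2\pi,\tfrac{5\pi}2),\qquad
  z_0=(0,\tfrac\pi8).
\end{equation*}
Let $F$ consist of $z_0$, the eight corners, and the two semicircles
in $|x|\ge\frac\pi2$ that join $(\pm\frac\pi2,\frac\pi2)$ to
$(\pm\frac\pi2,\frac{9\pi}4)$. For large $n$, form a smooth symmetric
domain $\Omega_n$ as follows. Join $A$ to $R$ by thin tubes along the
semicircles, round all corners, and remove $h-1$ disjoint closed disks
centered on the axis near $z_0$. All changes are made within distance
$1/n$ of $F$. Then $\Omega_n$ has $h$ holes, and $\Omega_n\to A\cup R$
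by Lemma \ref{lemma:mosco}(b).

We deform these domains with three parameters,
\begin{equation*}
  q=(\alpha,\beta,\sigma)\in
  Q=[0.9,1.1]\times[3.5,4.5]\times[\tfrac14,\tfrac34],\qquad
  a=\frac\pi{\sqrt\alpha},\quad b=\frac\pi{\sqrt\beta}.
\end{equation*}
Choose increasing diffeomorphisms $\tau_q$ of $\mathbb{R}$, smooth
jointly with $q$, that send
\begin{equation*}
  0,\ \tfrac\pi8,\ \tfrac\pi2,\ \pi,\ 2\pi,\ \tfrac{5\pi}2
  \qquad\text{to}\qquad
  0,\ \tfrac a8,\ \sigma a,\ a,\ 2\pi,\ 2\pi+b.
\end{equation*}
Put $T_q(x,y)=(x,\tau_q(y))$ and $\Omega_{n,q}=T_q\Omega_n$. The rooms
become rectangles $A_q$ and $R_q$ of heights $a$ and $b$, and the
tubes meet $A_q$ at height $\sigma a$. By Lemma \ref{lemma:mosco},
$\Omega_{n,q}$ is continuous in $q$, and
$\Omega_{n,q_n}\to A_q\cup R_q$ whenever $q_n\to q$. Below, $C^1$
convergence of eigenfunctions is understood after composition with
$T_{q_n}$. It holds on compact subsets of
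$\overline{A\cup R}\setminus F$, since the coefficients of the
transformed equations converge smoothly.

The first eigenvalue of $A_q\cup R_q$ is $1+\alpha\le2.1$. The next
three lie in $[4.5,5.5]$ and all others are at least $7.5$. Up to
positive normalizing constants, the three eigenfunctions are
\begin{align*}
  \psi_1&=\cos x\,\sin(2\pi y/a)\ \text{ on }A_q,
  &&\text{with eigenvalue }1+4\alpha,\\
  \psi_2&=\cos x\,\sin(\pi(y-2\pi)/b)\ \text{ on }R_q,
  &&\text{with eigenvalue }1+\beta,\\
  \psi_3&=\sin2x\,\sin(\pi y/a)\ \text{ on }A_q,
  &&\text{with eigenvalue }4+\alpha.
\end{align*}
Since $Q$ is compact, for large $n$ and all $q$ the domain
$\Omega_{n,q}$ has exactly one eigenvalue below $4$ and three in
$[4,6]$, and the spectral projection of $[4,6]$ converges uniformly in
$q$. Apply this projection to $\psi_1,\psi_2,\psi_3$ and
orthonormalize by Gram--Schmidt. The resulting basis $e_1,e_2,e_3$ is
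continuous in $q$, and $e_i\to\psi_i$ in $L^2$ uniformly in $q$. The
functions $e_1,e_2$ are even and $e_3$ is odd.

Let $M=M(n,q)$ be the matrix of $-\Delta$ in this basis. It is
symmetric, and $M_{13}=M_{23}=0$ by parity. By the norm convergence of
the inverse Laplacians, it is continuous in $q$ and tends uniformly to
$\diag(1+4\alpha,1+\beta,4+\alpha)$. Its eigenvalues are
$\lambda_2,\lambda_3,\lambda_4$, so we look for a common zero of
\begin{equation*}
  G_1=M_{11}-M_{33},\qquad G_2=M_{22}-M_{11},\qquad G_3=M_{12}.
\end{equation*}
We have $G_1\to3(\alpha-1)$ and $G_2\to\beta-4\alpha$. For large $n$,
$G_1$ is therefore negative on the face $\alpha=0.9$ and positive on
$\alpha=1.1$, while $G_2$ is negative on $\beta=3.5$ and positive on
$\beta=4.5$. The function $G_3$ tends to zero and needs a different
argument.

\begin{lemma}\label{lemma:coupling}
  Let $n$ be large, and let $q\in Q$ satisfy $G_1=G_2=0$. If
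  $\sigma=\frac14$ then $G_3\le0$, and if $\sigma=\frac34$ then
  $G_3\ge0$.
\end{lemma}
\begin{proof}
  Suppose that $G_1=G_2=0$, $\sigma=\frac14$ and $G_3>0$ along a
  sequence $n\to\infty$, $q_n\to q$. Then $u=e_1-e_2$ belongs to the
  lowest eigenvalue of $M$, so it is a second eigenfunction. It
  converges to $\psi_1-\psi_2$. The limit is positive on the segment
  crossing $A_q$ at height $3a/8$, with nonzero $x$-derivative at both
  ends. By $C^1$ convergence, $u>0$ on the corresponding segment of
  $\Omega_{n,q_n}$ for large $n$. The tubes are attached below this
  segment, so it separates the upper half of $A_{q_n}$ from $R_{q_n}$.
  But $u$ takes negative values in both, which contradicts the
  connectedness of $\{u<0\}$.

  If instead $\sigma=\frac34$ and $G_3<0$, then $u=e_1+e_2$ is a
  second eigenfunction and converges to $\psi_1+\psi_2$. It is
  negative on the segment at height $5a/8$. This segment separates the
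  lower half of $A_{q_n}$ from $R_{q_n}$, and so disconnects
  $\{u>0\}$.
\end{proof}

Fix a large $n$, let $\eta>0$, and set
\begin{equation*}
  \tilde G_3=G_3+(\sigma-\tfrac12)\big(\eta+L|G_1|+L|G_2|\big).
\end{equation*}
By Lemma \ref{lemma:coupling}, $|G_1|+|G_2|$ is bounded away from zero
on the compact set where $\sigma=\frac34$ and $G_3\le-\eta/4$. So for
large $L$ we have $\tilde G_3\ge0$ on the whole face
$\sigma=\frac34$, and likewise $\tilde G_3\le0$ on $\sigma=\frac14$.
Each component of $(G_1,G_2,\tilde G_3)$ now has opposite weak signs
on the corresponding pair of faces of $Q$. The Poincar\'e--Miranda
theorem gives a zero of this map, and there $G_1=G_2=0$ and
$|G_3|\le\eta/4$. Letting $\eta\to0$, we obtain $q_n\in Q$ at which
$M$ is a multiple of the identity. Thus
$\lambda_2=\lambda_3=\lambda_4$ on $\Omega=\Omega_{n,q_n}$.

\subsection{Closing the nodal line}

The odd second eigenfunction $e_3$ has two nodal domains. They must be
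the two halves of $\Omega$, so by Hopf's lemma $\partial_xe_3$ has a
strict constant sign on $\Omega\cap\{x=0\}$. Write this set as
$I_A\cup I_R$, according to the room. Choose a normalized combination
$u$ of $e_1$ and $e_2$ with $\int_{I_R}u\,\partial_xe_3\,dy=0$.
Green's identity on $\Omega\cap\{x>0\}$ gives
$\int_{I_A\cup I_R}u\,\partial_xe_3\,dy=0$, so the integral over $I_A$
vanishes too. Since $\partial_xu=0$ on the axis, unique continuation
prevents $u$ from vanishing identically on $I_A$ or on $I_R$. Hence
$u$ takes both signs on each of them.

Join $I_A$ to $I_R$ by a simple arc in $\{u>0\}$, and pass to a subarc
from $I_A$ to $I_R$ whose interior avoids the axis. Together with its
mirror image it forms a Jordan curve $\gamma_+\subset\{u>0\}$. This
curve meets the axis once in each room, so it surrounds the large hole
between the rooms. In the same way we find $\gamma_-\subset\{u<0\}$.
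The two curves are disjoint and surround the same hole, so they are
nested. By Lemma \ref{lemma:trap}, applied to $u$ and to $-u$, the set
$Z(u)$ lies between them. For $h=1$ this shows that $Z(u)$ is compact.

For $h>1$ we must also keep $Z(u)$ away from the small holes. Along a
subsequence, $q_n\to q$ and $u\to c_1\psi_1+c_2\psi_2$ with
$c_1^2+c_2^2=1$. If $c_2\ne0$, then $C^1$ convergence would give $u$ a
constant sign on $I_R$. So $u\to\pm\psi_1$. Since
$\psi_1(T_qz_0)\ne0$, for large $n$ the function $u$ has one sign on a
fixed small circle around $T_qz_0$, and takes the other sign somewhere
outside it. This circle surrounds the small holes, and by Lemma
\ref{lemma:trap} $Z(u)$ lies outside it. So $Z(u)$ is compact, and the
proof of Theorem \ref{thm:triple} is complete. \qed

\section{Ruling out four windows}
\label{sec:sharp}

We return to the notation of Sections \ref{sec:profile} and
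\ref{sec:windows}. To get three holes from that construction one would
need four windows. This is not possible.

\begin{theorem}\label{thm:sharp}
  Let $(R,\Sigma)$ be an outer room and $\Sigma'\subset\Sigma$ a
  compact set. There is $\varepsilon>0$ with the following property.
  If $W\subset\Sigma'$ is a nonempty union of at most four open arcs
  of length less than $\varepsilon$, then no second eigenfunction of
  $B\cup W\cup R$ has a contractible nodal line.
\end{theorem}

The proof compares an arbitrary configuration with four equal weights
at the vertices of a square.

\begin{lemma}\label{lemma:four}
  Let $j_0<s<j_1$, and let $\mu=\sum_{j=1}^Na_j\delta_{\theta_j}$ be a
  probability measure with $N\le4$ distinct atoms. There is a point
  $\theta$, different from the atoms, at which
  \begin{equation*}
    \sum_ja_jK(\theta-\theta_j)\le\kappa_4(s)<0.
  \end{equation*}
\end{lemma}
\begin{proof}
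  The rational function
  \begin{equation*}
    H(z)=\sum_ja_j\frac{e^{i\theta_j}+z}{e^{i\theta_j}-z}
    =1+2\mu_1z+2\mu_2z^2+\cdots,\qquad
    \mu_n=\sum_ja_je^{-in\theta_j},
  \end{equation*}
  has degree $N$. On the circle $H(e^{i\theta})=ig(\theta)$, where
  \begin{equation*}
    g(\theta)=\sum_ja_j\cot\frac{\theta-\theta_j}2,\qquad
    g'(\theta)=-\sum_j\frac{a_j}{1-\cos(\theta-\theta_j)}.
  \end{equation*}
  So the zeros of $H$ are $N$ simple zeros $e^{i\theta'_l}$, one in
  each gap between the atoms. Comparing residues and the values at $0$
  and $\infty$ gives
  \begin{equation*}
    \frac1{H(z)}=\sum_la'_l\frac{e^{i\theta'_l}+z}{e^{i\theta'_l}-z},
    \qquad a'_l=\frac1{2|g'(\theta'_l)|},\qquad\sum_la'_l=1.
  \end{equation*}
  Expanding at $0$, we see that the coefficients of
  $\sum_la'_l\delta_{\theta'_l}$ corresponding to $\mu_1$ and $\mu_2$
  are $-\mu_1$ and $2\mu_1^2-\mu_2$. Write
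  $\langle f\rangle=\sum_{j,l}a_ja'_lf(\theta'_l-\theta_j)$. Then
  \begin{equation}\label{eq:averages}
    \Big\langle\frac1{1-\cos\theta}\Big\rangle=\frac N2\le2,\qquad
    \langle\cos\theta\rangle=-|\mu_1|^2,\qquad
    \langle\cos2\theta\rangle=|\mu_1|^4-|\mu_2-\mu_1^2|^2\le|\mu_1|^2.
  \end{equation}

  Fix $0<t<1$ and put $d=(1+t^2)/2t>1$. With $c=\cos\theta$, the
  partial fraction expansion of $(2c^2-1)^2/((1-c)(d-c))$ can be
  written as
  \begin{equation*}
    \frac{(2d^2-1)^2}{(d-1)(d-c)}
    =\frac1{(d-1)(1-c)}+4(1+d)\cos\theta+2\cos2\theta+C_d
    -\frac{\cos^22\theta}{(1-c)(d-c)},
  \end{equation*}
  where $C_d$ is a constant. The left side is a positive multiple of
  $p_t(\theta)$. By \eqref{eq:averages}, the average $\langle\cdot\rangle$
  of the right side is at most $2/(d-1)+C_d$. This number is exactly
  the mean of the right side over the four angles $(2j+1)\pi/4$.
  Therefore $\langle p_t\rangle\le(1-t^4)/(1+t^4)$, and
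  \eqref{eq:kernel} and \eqref{eq:kappa} give
  $\langle K\rangle\le\kappa_4(s)$. One of the $\theta'_l$ thus
  satisfies the first inequality of the lemma.

  For the second, recall that $m\ge s^2m_1+s^4m_2$. By
  \eqref{eq:rayleigh}, $dm_1=dt/2$ and
  $c_2(n)=1/(8(n+1)^2(n+2))$. Hence
  \begin{align*}
    \int\frac{2t^4}{1+t^4}\,dm_1&=1-\frac{\pi+2\log(1+\sqrt2)}{4\sqrt2}>0.13,\\
    \int\frac{2t^4}{1+t^4}\,dm_2&\ge2c_2(4)-2c_2(8)
    =\frac1{600}-\frac1{3240}>0.0013.
  \end{align*}
  Moreover $\rho_0'\ge s$ on $(j_0,j_1]$ by \eqref{eq:riccati}, so
  $\rho_0(s)\le(s^2-j_1^2)/2$. Altogether,
  \begin{equation*}
    \kappa_4(s)\le2+\frac{s^2-j_1^2}2-0.13\,s^2-0.0013\,s^4.
  \end{equation*}
  The right side is increasing for $s^2<15$. At $s=j_1$ it is less
  than $2-0.13\cdot14-0.0013\cdot196<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
  Otherwise there are sets $W_n$, made of at most four arcs with
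  lengths tending to zero, for which the nodal line is contractible.
  The eigenfunction $u_n$ then has one sign near all of
  $\partial\Omega_n$. After passing to a subsequence, $W_n$ shrinks to
  a set $F\subset\Sigma'$ of at most four points, and by Lemma
  \ref{lemma:windows} $u_n/M_n\to v_\mu$ locally in $C^1$ on
  $\overline B\setminus F$. The inward derivative of $v_\mu$ is
  $\sum_ja_jK(\theta-\theta_j)$. By Lemma \ref{lemma:four} and
  continuity, it is negative somewhere on $\partial B\setminus F$. It
  is positive near each atom, because $p_t-1\ge-2t$ and
  \eqref{eq:kernel} give
  $K(\theta)\ge(1-\cos\theta)^{-1}+\rho_0-2\rho_1$. So for large $n$
  the function $u_n$ takes both signs arbitrarily close to
  $\partial\Omega_n$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alessandrini} G. Alessandrini, Nodal lines of eigenfunctions
  of the fixed membrane problem in general convex domains,
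  \emph{Comment. Math. Helv.} 69 (1994), 142--154.

\bibitem{CLZ} Z. Chen, C.-G. Long and S. Zhang, Multiplicity of the
  second Dirichlet eigenvalue and the nodal line conjecture on simply
  connected plane domains, arXiv:2612.11171.

\bibitem{Clark} D. N. Clark, One dimensional perturbations of
  restricted shifts, \emph{J. Analyse Math.} 25 (1972), 169--191.

\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of
  points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont
  une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole
    Norm. Sup.} 20 (1987), 599--615.

\bibitem{DGH} J. Dahne, J. G\'omez-Serrano and K. Hou, A
  counterexample to Payne's nodal line conjecture with few holes,
  \emph{Commun. Nonlinear Sci. Numer. Simul.} 103 (2021), 105957.

\bibitem{Daners} D. Daners, Dirichlet problems on varying domains,
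  \emph{J. Differential Equations} 188 (2003), 591--624.

\bibitem{Fournais} S. Fournais, The nodal surface of the second
  eigenfunction of the Laplacian in $\mathbb{R}^D$ can be closed,
  \emph{J. Differential Equations} 173 (2001), 145--159.

\bibitem{FL} P. Freitas and R. Leylekian, Payne's nodal line
  conjecture fails on doubly-connected planar domains,
  arXiv:2510.24436.

\bibitem{HHJL} B. Helffer, T. Hoffmann-Ostenhof, F. Jauberteau and
  C. L\'ena, On the multiplicity of the second eigenvalue of the
  Laplacian in non simply connected domains -- with some numerics,
  arXiv:1903.05998.

\bibitem{HHN} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and
  N. Nadirashvili, The nodal line of the second eigenfunction of the
  Laplacian in $\mathbb{R}^2$ can be closed, \emph{Duke Math. J.} 90
  (1997), 631--640.

\bibitem{HHN2} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and
  N. Nadirashvili, On the nodal line conjecture, \emph{Contemp. Math.}
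  217 (1998), 33--48.

\bibitem{Kennedy} J. B. Kennedy, Closed nodal surfaces for simply
  connected domains in higher dimensions, \emph{Indiana Univ. Math.
    J.} 62 (2013), 785--798.

\bibitem{Kishore} N. Kishore, The Rayleigh function, \emph{Proc. Amer.
    Math. Soc.} 14 (1963), 527--533.

\bibitem{Melas} A. D. Melas, On the nodal line of the second
  eigenfunction of the Laplacian in $\mathbb{R}^2$,
  \emph{J. Differential Geom.} 35 (1992), 255--263.

\bibitem{Nadirashvili} N. Nadirashvili, Multiple eigenvalues of the
  Laplace operator, \emph{Math. USSR-Sb.} 61 (1988), 225--238.

\bibitem{Payne} L. E. Payne, Isoperimetric inequalities and their
  applications, \emph{SIAM Rev.} 9 (1967), 453--488.

\bibitem{Sun} J. Sun, On the nodal set of the second eigenfunction of
  the Laplacian in convex domains in $\mathbb{R}^n$, arXiv:2611.19340.

\end{thebibliography}

\end{document}
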